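\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{^{\top}}
\newcommand{\hth}{\widehat\theta}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\title{Second-Order Knockoffs: A Sharp Threshold for the Robustness of the Lasso Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Model-X knockoffs control the false discovery rate (FDR) when they are generated from the true law of the covariates. In practice they are usually generated from its first two moments and then fed to the lasso. Whether this procedure controls the FDR for non-Gaussian covariates has been an open question. We answer it for linear models with Gaussian noise and well-conditioned sub-Gaussian covariates. Suppose that the true and fitted models have at most $K$ variables, where $K\ge\sqrt n$ and $n$ is the sample size. We prove that the FDR exceeds its nominal level by at most $(K^{3/2}/n)^{1/2}$, up to logarithmic factors. The bound holds in finite samples, for every antisymmetric statistic of the lasso coefficients, with more covariates than observations, and with no condition on signal strength. The exponent is sharp: for every $\alpha>2/3$, there is a mixture of two Gaussian populations with identity covariance and fewer than $n^\alpha$ covariates for which the FDR tends to one. The main tool is a nearly measure-preserving transformation of the noise that exchanges the lasso coefficients of a null variable and its knockoff, and leaves every other coefficient exactly unchanged. We also give guarantees for estimated covariances and data-driven penalties.
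\end{abstract}

\section{Introduction}

A recurring task in genetics, epidemiology and economics is to find, among many covariates, those that affect a response, while keeping the false discovery rate below a prescribed level. The model-X knockoff filter of \citet{candes} does this by making each covariate compete with a synthetic copy. Its guarantee is exact, provided that the copies are generated from the true law of the covariates.

That law is rarely available. The usual substitute is the \emph{second-order} construction, which treats the covariates as Gaussian, and the usual importance measure is the difference of absolute lasso coefficients. \citet{fglx} asked whether matching moments is sufficient for FDR control. They gave a positive answer for marginal correlations and for regression coefficients such as the debiased lasso. To our knowledge, the question has remained open for the lasso itself. We show that the answer depends on the size of the model, and that it changes at $n^{2/3}$.

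\subsection{Background}\label{sec:background}

Let $x_i\in\RR^p$ be the covariates of observation $i$, let $\tilde x_i\in\RR^p$ be their knockoffs, and put $z_i=(x_i,\tilde x_i)$. We work with the model
\[
Y_i=x_i\T\beta+\sigma\varepsilon_i,\qquad i=1,\dots,n,
\]
where $n\ge3$ and $\varepsilon\sim\mathcal N(0,I_n)$ is independent of $z_1,\dots,z_n$. The null set is $\cH_0=\{j:\beta_j=0\}$. Let $Z\in\RR^{n\times2p}$ have rows $z_i\T/\sqrt n$, and put $y=Y/\sigma$ and $\theta=\sqrt n(\beta,0)/\sigma$. Then
\[
y=Z\theta+\varepsilon .
\]
This is only a choice of units. A penalty $\lambda$ below corresponds to $\lambda\sigma/\sqrt n$ on the usual scale.

Let $P_j$ exchange coordinates $j$ and $j+p$ of $\RR^{2p}$. A measurable map $w:\RR^{2p}\to\RR^p$ is \emph{antisymmetric} if, for every $j$ and $b$, the vector $w(P_jb)$ is $w(b)$ with the sign of its $j$th entry changed. The main example is the lasso coefficient difference, $w_j(b)=|b_j|-|b_{j+p}|$.

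\begin{algorithm}[htbp]
\caption{The lasso knockoff+ filter.}\label{alg}
{\bf Input:} data $(Z,y)$, a penalty $\lambda>0$, an antisymmetric map $w$, and a level $q\in(0,1)$.

Compute $\hth\in\arg\min_b\frac12\|y-Zb\|^2+\lambda\|b\|_1$ and $W=w(\hth)$.

Put $N^\pm(t)=\#\{j:\pm W_j\ge t\}$. Let $T$ be the smallest $t\in\{|W_1|,\dots,|W_p|\}\setminus\{0\}$ with $1+N^-(t)\le qN^+(t)$, or $T=\infty$ if there is none.

{\bf Output:} $\widehat S=\{j:W_j\ge T\}$.
\end{algorithm}

If the minimizer is not unique, $\hth$ is any measurable choice. The false discovery proportion is $\mathrm{FDP}=|\widehat S\cap\cH_0|/\max(1,|\widehat S|)$, and the FDR is its mean.

\begin{prop}[\citealp{candes}]\label{prop:exact}
If the $z_i$ are i.i.d.\ and $P_jz_1$ has the law of $z_1$ for every $j$, then $\FDR\le q$.
\end{prop}

Second-order knockoffs ask only that $G=\E z_1z_1\T$ satisfy $P_jGP_j=G$. For centered covariates with covariance $\Sigma$, the standard construction takes a diagonal matrix $S$ with $0\preceq S\preceq2\Sigma$ and draws
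\begin{equation}\label{eq:generator}
\tilde x_i\mid x_i\sim\mathcal N\big((I-S\Sigma^{-1})x_i,\ 2S-S\Sigma^{-1}S\big),
\qquad\text{so that}\qquad
G=\begin{pmatrix}\Sigma&\Sigma-S\\ \Sigma-S&\Sigma\end{pmatrix}.
\end{equation}
Proposition~\ref{prop:exact} covers this construction when $x_i$ is Gaussian. For genotypes or other discrete covariates, the laws of $z_1$ and $P_jz_1$ can be mutually singular.

\subsection{Our contribution}

Let $K\ge\sqrt n$ bound the sizes of the true and fitted models. Let
\[
\eta=\max_j\|P_jGP_j-G\|_{\rm op}
\]
be the error in matching second moments, so that $\eta=0$ for \eqref{eq:generator}. For well-conditioned sub-Gaussian rows, Theorem~\ref{thm:main} gives
\[
\FDR\le q+C\log^C(np)\,\Big(\frac{K^{3/2}}n+\eta\sqrt K\Big)^{1/2}.
\]
The coordinates of $x_i$ may depend on each other in any nonlinear way, and $p$ may be much larger than $n$. We do not require strong signals or a large number of discoveries. The filter is therefore doubly robust: it is valid if the Gaussian model for the covariates is right, and approximately valid if the sparse linear model for the response is right.

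Theorem~\ref{thm:lower} shows that the range $K\ll n^{2/3}$ cannot be enlarged by any power of $n$. Just beyond it the FDR can tend to one, although the linear model is correct, $G=I$ is known, and $p/n\to0$. In particular, matching two moments is not sufficient in general even for a statistic computed from the empirical second moments of the data alone.

\subsection{Related work}

\citet{bcs} bound the FDR inflation, for any statistic and any response, by an empirical Kullback--Leibler divergence between the true and working laws of the covariates. This divergence need not be small when only two moments agree. \citet{ark} instead couple approximate knockoffs with exact ones, under conditions on signal strength and on the dependence among null statistics. \citet{fglx} show that no sufficiently accurate coupling exists even for independent Rademacher covariates. \citet{romano} report simulations in which second-order knockoffs fail.

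The closest work is \citet{fglx}. Their criterion is asymptotic. It requires the numbers of null statistics above $t$ and below $-t$ to concentrate around their means, over a range of $t$ that contains the selected threshold. We compare the whole joint law of $\hth$ with that of $P_j\hth$. This handles the lasso and removes the need for such concentration. On the other hand, their examples include nonlinear responses and heavier tails, which we do not treat. \citet{chang} also allow second-order knockoffs in linear models, for a different procedure based on $p$-values. For a single hypothesis, double robustness has been shown for the distilled conditional randomization test \citep{niu} and for the $F$-test \citep{xia}.

Our proofs use several known ideas. The symmetry in Section~\ref{sec:motivation} is the one behind fixed-design knockoffs \citep{bc}, and the passage from single swaps to the FDR is the leave-one-out argument of \citet{bcs}. The change of measure is the finite-dimensional form of the formula of \citet{ramer}. Lemma~\ref{lem:kink} is an anti-concentration bound in the spirit of \citet{nazarov}. The vector studied in Proposition~\ref{prop:expansion} is, up to multiplication by $G^{-1}$, the remainder of the debiased lasso \citep{zz}. For Gaussian designs it was analyzed beyond sparsity $\sqrt n$ by \citet{jm} and by \citet{bz}, who met the exponent $2/3$ through a degrees-of-freedom term. We need non-Gaussian rows, so we delete one observation at a time, as in \citet{elkaroui} and \citet{rad}.

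\section{Method}

Write $\Gamma=Z\T Z$, $h=\hth-\theta$ and $c=Z\T(y-Z\hth)=Z\T\varepsilon-\Gamma h$. We call $Z\T(y-Zb)$ the \emph{score} of $b$. A vector $b$ is a lasso minimizer if and only if its score lies in $\lambda\partial\|b\|_1$. Let $\widehat K$ be the largest support size of a minimizer. We write $Z_k$ for the $k$th column of $Z$, and $\|v\|_{(k)}$ for the Euclidean norm of the $k$ largest entries of $v$ in absolute value.

Put $N=np$ and $\ell=\log N$. The letter $C$ denotes constants that depend only on the parameter $\nu$ or $\kappa$ introduced below. The notation $a\lesssim b$ means $a\le C\ell^Cb$.

\subsection{Motivation: an exactly symmetric design}\label{sec:motivation}

Fix $j\in\cH_0$ and put
\[
a_j=e_j-e_{j+p},\qquad \gamma_j=\tfrac12a_j\T\Gamma a_j,\qquad g_j=\Gamma a_j-\gamma_ja_j .
\]
Then $P_j=I-a_ja_j\T$, and $g_j=0$ exactly when $P_j\Gamma P_j=\Gamma$. Let $R_j=I-Za_ja_j\T Z\T/\gamma_j$ be the reflection of $\RR^n$ in the hyperplane orthogonal to $Z_j-Z_{j+p}$.

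Since $a_j\T\theta=0$, the score of $P_j\hth(\varepsilon)$ under the reflected noise $R_j\varepsilon$ is $c-f_2\Gamma a_j$, where $f_2=a_j\T Z\T\varepsilon/\gamma_j-a_j\T h$. Put $f_1=g_j\T h$. The identity $a_j\T c=a_j\T Z\T\varepsilon-\gamma_ja_j\T h-f_1$ shows that this score equals
\begin{equation}\label{eq:mismatch}
P_jc-m,\qquad\text{where}\quad m=f_1a_j+f_2g_j\quad\text{and}\quad f_2=\frac{a_j\T c+f_1}{\gamma_j}.
\end{equation}
If $g_j=0$, then $m=0$ and $P_j\hth(\varepsilon)$ is a minimizer under $R_j\varepsilon$. The reflection preserves the law of the noise, so the swap preserves the law of a unique minimizer.

\subsection{Reflect and repair}

For second-order knockoffs, the entries of $g_j$ are of order $n^{-1/2}$. The reflection then perturbs all fitted coefficients and may change which are zero. Since the filter is discontinuous, approximate equality of the coefficients is not enough.

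We therefore add a correction $u(\varepsilon)$ to the reflected noise, chosen so that
\[
Z_k\T u=m_k\qquad\text{for }k\in\{j,j+p\}\text{ and for every }k\text{ with }|c_k|\text{ close to }\lambda .
\]
The other constraints have enough slack to absorb the error. Hence
\begin{equation}\label{eq:exactswap}
\hth\big(R_j\varepsilon+u(\varepsilon)\big)=P_j\hth(\varepsilon)
\end{equation}
holds exactly. Only $O(K)$ equations are imposed, so this is possible even when $p\gg n$. The set of equations depends on $\varepsilon$, but we switch them on and off gradually. This keeps both $u$ and its Jacobian small, so that the repaired reflection nearly preserves Gaussian measure. The construction is used only in the analysis, and Algorithm~\ref{alg} is unchanged.

\section{Robustness of second-order knockoffs}

\subsection{Conditions for approximate exchangeability}

We begin with a deterministic design. For some $\nu\ge1$ and an integer $K\ge1$, suppose that
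\begin{equation}\label{eq:SE}
\nu^{-1}\|v\|^2\le\|Zv\|^2\le\nu\|v\|^2\qquad\text{whenever }\|v\|_0\le10K .
\end{equation}

\begin{theorem}[FDR bound: fixed design]\label{thm:fixed}
Assume \eqref{eq:SE} and $\|\beta\|_0\le K$. Let $L\ge\max(\lambda,\ell)$ and $\delta\ge1/N$. Let $\cE$ be a measurable set of noise vectors on which
\[
\widehat K\le K,\qquad\|Z\T\varepsilon\|_\infty\le L,\qquad
\max_{j\in\cH_0}\|g_j\|_{(K)}\le\delta,\qquad\max_{j\in\cH_0}|g_j\T h|\le\delta .
\]
Then there is an event $\cA$ with $\PP(\cA^c)\le CL^2\sqrt\delta+Cp\,\PP(\cE^c)$ such that, for every $j\in\cH_0$ and every measurable $\varphi:\RR^{2p}\to[0,1]$,
\begin{equation}\label{eq:swap}
\E\big[\varphi(\hth)\one_{\cA}\big]\le\big(1+CL^2\sqrt\delta\big)\,\E\varphi(P_j\hth)+2N^{-3}.
\end{equation}
Consequently, $\FDR\le q+CL^2\sqrt\delta+Cp\,\PP(\cE^c)$.
\end{theorem}

The main error in \eqref{eq:swap} is multiplicative, and one event $\cA$ serves all $j$. This is what allows us to sum over the null variables.

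\subsection{Bound on FDR inflation}

We now take the design to be random.

\begin{assumption}\label{as:design}
The $z_i$ are i.i.d. For some $\kappa\ge1$, the eigenvalues of $G$ lie in $[1/\kappa,\kappa]$, and $\E\exp\{(v\T z_1)^2/\kappa^2\}\le2$ for every unit vector $v$.
\end{assumption}

\begin{assumption}\label{as:size}
We have $0<\lambda\le\kappa\ell$. For some integer $K\ge\sqrt n$, we have $\|\beta\|_0\le K$ and $\PP(\widehat K>K)\le N^{-6}$. The last bound also holds when the first row of $(Z,y)$ is deleted.
\end{assumption}

For \eqref{eq:generator}, the eigenvalues of $G$ are those of $S$ and of $2\Sigma-S$. Since $K$ is only an upper bound, models with fewer than $\sqrt n$ variables are included. Section~\ref{sec:size} gives sufficient conditions for Assumption~\ref{as:size}.

\begin{theorem}[FDR bound: random design]\label{thm:main}
Under Assumptions~\ref{as:design} and~\ref{as:size}, for every antisymmetric $w$ and every $q\in(0,1)$,
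\[
\FDR\le q+\Delta,\qquad\text{where}\quad\Delta=C\ell^C\Big(\frac{K^{3/2}}n+\eta\sqrt K\Big)^{1/2}.
\]
\end{theorem}

To apply Theorem~\ref{thm:fixed} we must control $\rho=(\Gamma-G)h$. H\"older's inequality gives only $\|\rho\|_\infty\lesssim K/\sqrt n$. The next result improves on this and identifies the leading term. A superscript ``$-$'' marks quantities computed with the first row of $(Z,y)$ deleted. Let $A$ be the support of $\hth^-$, and put
\[
H=n^{-1}z_{1,A}\T(\Gamma^-_{AA})^{-1}z_{1,A}.
\]

\begin{prop}[Expansion of the remainder]\label{prop:expansion}
Suppose that Assumptions~\ref{as:design} and~\ref{as:size} hold, $K\le n^{3/4}$ and $n\ge C\ell^C$. With probability at least $1-CN^{-5}$,
\[
\max_{k\le2p}|\rho_k-B_k|\lesssim\frac K{n^{3/4}},\qquad\text{where}\quad
B_k=-\E\Big[z_{1k}\,(z_1\T h^-)\,\frac H{1+H}\,\one_{\cG^-}\Big].
\]
Here $\cG^-$ is an event of probability at least $1-CN^{-6}$, determined by observations $2,\dots,n$ and specified in the proof. Moreover, $\max_k|B_k|\lesssim K^{3/2}/n$.
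\end{prop}

Thus $B_k$ involves the product of an estimation error, of order $\sqrt K$, and a leverage, of order $K/n$. To leading order it is a fourth moment of $z_1$, which second-order knockoffs do not match.

\subsection{A lower bound}

This fourth moment can make the filter fail completely.

\begin{theorem}[Lower bound]\label{thm:lower}
For every $\alpha>2/3$, there is a sequence of models with the following properties for all large $n$. The law of $x_i$ is an equal mixture of two centered Gaussian laws and has covariance $I_p$. The knockoffs are given by \eqref{eq:generator} with $S=I_p$, so that $G=I_{2p}$ and $\eta=0$. Assumptions~\ref{as:design} and~\ref{as:size} hold with $\kappa=2$, $\lambda=1$ and $K=2p\le n^\alpha$. For the lasso coefficient difference and every $q\in(0,1)$,
\[
\FDR\to1\qquad\text{as }n\to\infty .
\]
\end{theorem}

The example is a form of population stratification. A few null covariates are positively correlated with a diffuse signal in one population and negatively correlated with it in the other. Overall, the two correlations cancel. But the first population has higher leverage, so the lasso shrinks its residuals more, and the cancellation fails in the scores.

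\section{Use in practice}

\subsection{Size of the fitted model}\label{sec:size}

The bounds on model size in Assumption~\ref{as:size} hold trivially if $K\ge2p$. Thus, for $p\le n^\alpha$ with $\alpha<2/3$, Theorem~\ref{thm:main} gives asymptotic FDR control for every $\beta$ and every penalty in the stated range.

For larger $p$, the bounds hold if $\lambda\ge C\sqrt\ell$, $K\ge C\|\beta\|_0$ and $n\ge CK\ell$, by a standard argument. With the required probability, \eqref{eq:SE} holds, $\|Z\T\varepsilon\|_\infty\le\lambda/2$, and $Z$ satisfies a restricted eigenvalue condition \citep{rz}. Then $\|Zh\|^2\le C\lambda^2\|\beta\|_0$ \citep{brt}. Every selected column has $|Z_k\T Zh|\ge\lambda/2$, so \eqref{eq:SE} limits their number to $C\|\beta\|_0$. The same holds after deleting a row.

\subsection{Estimated covariance}

Suppose that \eqref{eq:generator} is run with a well-conditioned estimate $\widehat\Sigma$ computed from independent data. Then Theorem~\ref{thm:main} can be applied conditionally on $\widehat\Sigma$, with $\eta\le C\|\widehat\Sigma-\Sigma\|_{\rm op}$. If the same covariates are used to fit the generator, the rows of $Z$ are no longer independent. The following bound applies to any generator that does not look at the response.

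\begin{corollary}[Arbitrary generator]\label{cor:generator}
Suppose that $Z$ satisfies \eqref{eq:SE}, $\|\beta\|_0\le K$ and $\lambda\le\nu\ell$. Suppose also that $\|\Gamma-G_0\|_{\max}\le\zeta$ for some $G_0$ with $P_jG_0P_j=G_0$ for all $j$. Then
\[
\E[\mathrm{FDP}\mid Z]\le q+C\ell^3(K\zeta+N^{-1})^{1/2}+Cp\,\PP(\widehat K>K\mid Z).
\]
\end{corollary}

\subsection{Data-driven penalty}

When there are many discoveries, the penalty can be chosen from a grid by any rule, including cross-validation.

\begin{corollary}[Arbitrary tuning]\label{cor:tuning}
Suppose that Assumptions~\ref{as:design} and~\ref{as:size} hold, with the same $K$, for every $\lambda$ in a finite set $\Lambda$. Run Algorithm~\ref{alg} with any data-dependent $\widehat\lambda\in\Lambda$. Then, for $\gamma\in(0,1)$ and $r_0\ge1$,
\[
\PP\big(\mathrm{FDP}>q+\gamma,\ |\widehat S|\ge r_0\big)\le C|\Lambda|\gamma^{-3}\big(r_0^{-1}+\ell\Delta\big).
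\]
\end{corollary}

\section{Discussion}

\paragraph{Meaning of the threshold.} The exponent $2/3$ describes the worst case over sub-Gaussian laws. Particular laws can do better, and Gaussian covariates need no restriction on $K$. The formula for $B_k$ points to what can go wrong: leverage that varies across observations together with the correlation between a null covariate and the unfitted signal. We have not optimized the logarithmic factors or the square root in $\Delta$.

\paragraph{Other models and statistics.} The reflection uses Gaussian noise, and the repair uses the optimality conditions at one penalty. Our results therefore do not cover logistic regression, or statistics that depend on the whole lasso path. We do not know whether the same threshold holds there.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}
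\section*{Appendix}
\section{Proofs}

\subsection{Four useful lemmas}

We use two standard facts. First, $\partial\|\cdot\|_1$ is monotone in each coordinate. Second, the lasso residual is the projection of $y$ onto $\{r:\|Z\T r\|_\infty\le\lambda\}$. Hence the residual and the fitted value are unique and are $1$-Lipschitz functions of $y$.

In the first two lemmas, $Z$ is fixed and satisfies \eqref{eq:SE}, $\|\theta\|_0\le K$, and $L\ge\max(\lambda,1)$. The set $\cE$ is any measurable set of noise vectors on which $\widehat K\le K$ and $\|Z\T\varepsilon\|_\infty\le L$.

\begin{lemma}\label{lem:basic}
On $\cE$, the minimizer is unique, $\|h\|\le CL\sqrt K$, and $\varepsilon\mapsto h$ is $C$-Lipschitz. If $\|b\|_0\le K$ and $c^\circ\in\lambda\partial\|b\|_1$, then on $\cE$
\[
\|\hth-b\|\le\nu\,\|Z\T(y-Zb)-c^\circ\|_{(2K)} .
\]
\end{lemma}

\begin{proof}
Uniqueness and the Lipschitz property follow from those of the fitted value and \eqref{eq:SE}. Next, $\|h\|^2/\nu\le h\T(Z\T\varepsilon-c)\le2L\sqrt{2K}\|h\|$. Finally, with $v=\hth-b$, monotonicity gives
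\[
0\le v\T(c-c^\circ)=v\T\{Z\T(y-Zb)-c^\circ\}-\|Zv\|^2 ,
\]
and $v$ has at most $2K$ nonzero entries.
\end{proof}

Put $t=\hth+c$. Then $\hth_k=\operatorname{sign}(t_k)(|t_k|-\lambda)_+$. The next lemma shows that few coordinates are about to enter or leave the model.

\begin{lemma}\label{lem:kink}
For $0<\tau\le1/L$, the set $J(\tau)=\{k:||t_k|-\lambda|\le\tau\}$ satisfies
\[
\E\big[|J(\tau)|\one_{\cE}\big]\le CL\tau\{K+p\,\PP(\cE^c)\}.
\]
\end{lemma}

\begin{proof}
Fix $k$, and suppose that $\varepsilon$ and $\varepsilon'=\varepsilon+sZ_k$ both lie in $\cE$, with $s>0$. Put $v=\hth'-\hth$ and $u=se_k-v$, so that $c'-c=\Gamma u$. By coordinatewise monotonicity,
\[
\|u\|^2/\nu\le u\T(c'-c)\le u_k(c'_k-c_k)\le s(c'_k-c_k).
\]
Thus $c'_k\ge c_k$ and $\|u\|\le\nu(c'_k-c_k)$. If $c'_k>c_k$, monotonicity gives $v_k\ge0$. If $c'_k=c_k$, then $u=0$ and $v_k=s$. In both cases
\begin{equation}\label{eq:speed}
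s=v_k+u_k\le\nu(t'_k-t_k).
\end{equation}

Condition on the component of $\varepsilon$ orthogonal to $Z_k$. Suppose that the resulting line contains a point $\varepsilon_0\in\cE$ with $|t_k-\lambda|\le\tau$, and parametrize it as $\varepsilon_0+sZ_k$. By \eqref{eq:speed}, all such points have $|s|\le2\nu\tau$. Also by \eqref{eq:speed}, every point with $s\in[2\nu/L,3\nu/L]$ either lies outside $\cE$ or has $\hth_k>0$. Since $|Z_k\T\varepsilon_0|\le L$, the Gaussian density varies by at most a constant factor over $|s|\le3\nu/L$. Therefore
\[
\PP(\cE,\ |t_k-\lambda|\le\tau)\le CL\tau\{\PP(\cE,\ \hth_k>0)+\PP(\cE^c)\}.
\]
The same argument applies at $-\lambda$. Summing over $k$ and the two signs proves the lemma.
\end{proof}

\begin{lemma}\label{lem:measure}
Let $U:\RR^n\to\RR^n$ be Lipschitz, with $\|U\|\le\varrho$ and $\|\nabla U\|_F\le\varrho$ almost everywhere, where $0<\varrho\le1/2$. For every measurable $f:\RR^n\to[0,1]$,
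\[
\E f(\varepsilon+U(\varepsilon))\le e^{7\varrho\ell}\,\E f(\varepsilon)+2N^{-3}.
\]
\end{lemma}

\begin{proof}
For $|s|\le1/(2\varrho)$, the map $\varepsilon\mapsto\varepsilon+sU(\varepsilon)$ is a bi-Lipschitz bijection. The change of variables formula gives $\E[f(\varepsilon+sU)\Lambda_s]=\E f(\varepsilon)$, where
\[
\Lambda_s=\exp\big(-s\,\varepsilon\T U-s^2\|U\|^2/2\big)\det(I+s\nabla U).
\]
The power series of the logarithm gives $|\log\det(I+M)-\operatorname{tr}M|\le\|M\|_F^2$ when $\|M\|_F\le1/2$. Hence $D=\varepsilon\T U-\operatorname{tr}\nabla U$ satisfies $|\log\Lambda_s+sD|\le2s^2\varrho^2$.

Taking $s=-1/(2\varrho)$ in $\E\Lambda_s=1$ gives $\E e^{D/(2\varrho)}\le e^{1/2}$. Thus $\PP(D>6\varrho\ell)\le2N^{-3}$. On the complementary event, $\Lambda_1\ge e^{-7\varrho\ell}$. The result follows from the formula with $s=1$.
\end{proof}

\begin{lemma}\label{lem:filter}
Let $\varphi_j(b)=\one\{j\in\widehat S\}/\max(1,|\widehat S|)$, where $\widehat S$ is computed from $w(b)$. Then $\sum_{j=1}^p\varphi_j(P_jb)\le q$ for every $b$.
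\end{lemma}

\begin{proof}
Let $W=w(b)$. Let $t^*$ be the smallest nonzero $|W_k|$ with $N^-(t^*)\le q\{N^+(t^*)+1\}$; if there is none, the sum is zero. After the sign of $W_j$ is changed, $j$ is selected exactly when the original statistic satisfies $W_j\le-t^*$. In that case the threshold is $t^*$ and there are $N^+(t^*)+1$ selections. So the sum equals $N^-(t^*)/\{N^+(t^*)+1\}\le q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}

We may assume that $L^2\sqrt\delta$ is below a small constant; otherwise take $\cA=\emptyset$. Put $\tau=\sqrt\delta$ and
\[
\cA=\cE\cap\big\{\#\{k:|c_k|>\lambda-3\tau\}\le2K\big\}.
\]
If $\hth_k=0$ and $|c_k|>\lambda-3\tau$, then $k\in J(3\tau)$. Lemma~\ref{lem:kink} and Markov's inequality therefore give $\PP(\cA^c)\le CL\tau+Cp\,\PP(\cE^c)$. Now fix $j\in\cH_0$.

\paragraph{Step 1: Lipschitz extensions.}
Consider $f_1$ and $f_2$ from \eqref{eq:mismatch} as functions on $\cA$. By Lemma~\ref{lem:basic}, $f_1$ is $C\delta$-Lipschitz, and it is bounded by $\delta$. Since $\gamma_j\ge1/\nu$ and the residual is $1$-Lipschitz, $f_2$ is $C$-Lipschitz and bounded by $CL$. Extend both functions to $\RR^n$ with the same bounds and Lipschitz constants, and put $m=f_1a_j+f_2g_j$ everywhere. For every set $V$ of at most $6K$ coordinates,
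\begin{equation}\label{eq:mbound}
\|m_V\|\le CL\delta,\qquad\|\nabla m_V\|_F\le C\delta .
\end{equation}

On $\cA$, let $\chi_k$ be $(|c_k|-\lambda+3\tau)/(2\tau)$ clipped to $[0,1]$. The vector $\chi$ has at most $2K$ nonzero entries. By \eqref{eq:SE},
\[
\|\chi(\varepsilon)-\chi(\varepsilon')\|\le\frac{\|c-c'\|_{(4K)}}{2\tau}\le\frac C\tau\|\varepsilon-\varepsilon'\|\qquad(\varepsilon,\varepsilon'\in\cA).
\]
By Kirszbraun's theorem, $\chi$ extends to $\RR^n$ with the same Lipschitz constant. Compose this extension with the projection onto the convex set $\{v\in[0,1]^{2p}:\sum_kv_k\le2K\}$, which does not change it on $\cA$. Define
\[
\omega_j=\omega_{j+p}=1,\qquad\omega_k=(2\chi_k-1)_+\quad\text{for the other }k .
\]
Then $\omega$ is $C/\tau$-Lipschitz, and at every point its support $V$ has at most $6K$ elements.

\paragraph{Step 2: the correction.}
Put $\Omega=\operatorname{diag}(\omega)$ and
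\[
M=\Omega\Gamma\Omega+I-\Omega^2,\qquad v=M^{-1}\Omega m,\qquad u=Z\Omega v .
\]
By \eqref{eq:SE}, $M\succeq I/\nu$. So \eqref{eq:mbound} gives $\|v\|+\|u\|\le CL\delta$. If $\omega_k=1$, the $k$th row of $Mv=\Omega m$ reads
\begin{equation}\label{eq:repair}
Z_k\T u=m_k .
\end{equation}

The map $u$ is locally Lipschitz. At almost every point, its directional derivatives, denoted by dots, satisfy
\[
\dot u=Z\dot\Omega v+Z\Omega\dot v,\qquad
M\dot v=\Omega\dot m+\dot\Omega m-\dot\Omega\Gamma\Omega v-\Omega\Gamma\dot\Omega v+2\Omega\dot\Omega v .
\]
Since $\omega_k\ge0$, we have $\nabla\omega_k=0$ at every point of differentiability where $\omega_k=0$. Hence only coordinates in $V$ enter these formulas, and $Z_V$ and $\Gamma_{VV}$ have bounded operator norm. Each term containing $\dot\Omega$ is thus a bounded operator applied to $\operatorname{diag}(f_V)\dot\omega_V$, where $f$ is one of $m$, $v$ and $\Gamma\Omega v$. In each case $\|f_V\|\le CL\delta$, so
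\[
\|\operatorname{diag}(f_V)\nabla\omega_V\|_F\le\|f_V\|\,\|\nabla\omega\|_{\rm op}\le CL\delta/\tau .
\]
The term with $\dot m$ is bounded by \eqref{eq:mbound}. We conclude that $u$ is globally Lipschitz, and that $\|u\|$ and $\|\nabla u\|_F$ are at most $\varrho=CL\sqrt\delta$.

\paragraph{Step 3: the exact swap.}
Let $\varepsilon\in\cA$. By \eqref{eq:mismatch}, the score of $P_j\hth(\varepsilon)$ under the noise $R_j\varepsilon+u(\varepsilon)$ is $P_jc-m+Z\T u$.

If $\omega_k=1$, its $k$th entry is $(P_jc)_k$, by \eqref{eq:repair}. If $\omega_k<1$, then $k\notin\{j,j+p\}$, $|c_k|<\lambda-\tau$ and $\hth_k=0$. In this case the entry has absolute value at most $\lambda-\tau+CL\delta<\lambda$. So $P_j\hth(\varepsilon)$ is a minimizer. Every minimizer has this same score and is therefore supported in $V$. By \eqref{eq:SE}, the minimizer is unique. This proves \eqref{eq:exactswap} on $\cA$.

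\paragraph{Step 4: conclusion.}
Apply Lemma~\ref{lem:measure} with $U=R_ju$ and $f(\varepsilon)=\varphi(P_j\hth(R_j\varepsilon))$. We have $\E f(\varepsilon)=\E\varphi(P_j\hth)$. On $\cA$, Step 3 gives $f(\varepsilon+U(\varepsilon))=\varphi(\hth(\varepsilon))$. This proves \eqref{eq:swap}. Finally, by Lemma~\ref{lem:filter},
\[
\FDR\le\PP(\cA^c)+\sum_{j\in\cH_0}\E[\varphi_j(\hth)\one_{\cA}]\le\PP(\cA^c)+(1+CL^2\sqrt\delta)q+2pN^{-3}.
\]
The last term is at most $2\sqrt\delta$. \qed

\subsection{Proof of Proposition~\ref{prop:expansion}}

The hypotheses make $K/n$ smaller than any fixed negative power of $\ell$ that we need. Also, $\sqrt{K/n}\le K/n^{3/4}$ because $K\ge\sqrt n$. For a set $I$ of observations, write $Z_{I\cdot}$ for the corresponding rows of $Z$. Consider the following properties of the data, with suitable fixed constants in $\lesssim$.
\begin{enumerate}
\item[(G1)] For all unit vectors $v$ with $\|v\|_0\le10K$, and all $I$ with $|I|\le3\sqrt{n\ell}$, we have $|v\T(\Gamma-G)v|\le1/(4\kappa)$ and $\|Z_{I\cdot}v\|^2\lesssim K/n$.
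\item[(G2)] The quantities $\max_{i,k}|z_{ik}|$, $\|\varepsilon\|_\infty$, $\|Z\T\varepsilon\|_\infty$ and $\sqrt n\|\Gamma-G\|_{\max}$ are all $\lesssim1$.
\item[(G3)] $\widehat K\le K$.
\item[(G4)] $\max_i|z_i\T h|\lesssim\sqrt K$.
\end{enumerate}
Let $\cG$ be the event that all four hold. It is invariant under permutations of the observations. Let $\cG^-$ be the event that (G1)--(G3) hold for the data with the first row deleted.

Properties (G1)--(G3) hold with probability at least $1-CN^{-6}$, with or without the first row. Indeed, (G2) follows from sub-Gaussian tails and Bernstein's inequality. For (G1), take a $1/4$-net on each support, and a union bound over the supports, the nets and the sets $I$. For the first part of (G1), apply Bernstein's inequality to the variables $(v\T z_i)^2$. For the second, use $\E\exp(n\|Z_{I\cdot}v\|^2/\kappa^2)\le2^{|I|}$ and $|I|\lesssim K$.

Under (G1)--(G3), Lemmas~\ref{lem:basic} and~\ref{lem:kink} apply with $\nu=2\kappa$ and $L\lesssim1$. In particular, $\|h\|\lesssim\sqrt K$.

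\paragraph{Step 1: adding one observation.}
Work on $\cG^-$ and put $\bar z=z_1/\sqrt n$. Let $\psi$ be supported on $A$, with $\psi_A=(\Gamma^-_{AA})^{-1}\bar z_A$, so that $H=\bar z\T\psi\ge0$. Define
\[
r_1=\frac{\varepsilon_1-\bar z\T h^-}{1+H},\qquad\theta^{\rm lin}=\hth^-+r_1\psi .
\]
In the full data, the score of $\theta^{\rm lin}$ is $c^-+r_1(\bar z-\Gamma^-\psi)$, which agrees with $c^-$ on $A$.

Given the other observations, each entry of $\bar z$, $\psi$ and $\Gamma^-\psi$ has the form $v\T\bar z$ for a fixed $v$ with $\|v\|\le C$. Hence, with conditional probability at least $1-N^{-6}$,
\begin{equation}\label{eq:row}
\|\bar z\|_\infty+\|\psi\|_\infty+\|\Gamma^-\psi\|_\infty\lesssim n^{-1/2},\qquad|\bar z\T h^-|\lesssim\sqrt{K/n},\qquad|r_1|\lesssim1 .
\end{equation}
In passing from $\hth^-$ to $\theta^{\rm lin}$, every coefficient and every score then moves by at most a deterministic $\tau_0\lesssim n^{-1/2}$.

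Let $J=\{k:||t^-_k|-\lambda|\le\tau_0\}$. Obtain $b$ from $\theta^{\rm lin}$ by setting the entries in $A\cap J$ to zero. Obtain $c^\circ$ by clipping the score of $\theta^{\rm lin}$ to $[-\lambda,\lambda]$. Then $c^\circ\in\lambda\partial\|b\|_1$. Both operations change only entries in $J$, each by at most $2\tau_0$. If the full data satisfy (G1)--(G3), Lemma~\ref{lem:basic} therefore gives
\begin{equation}\label{eq:loo}
h=h^-+r_1\psi+e,\qquad\|e\|_0\le2K,\qquad\|e\|\lesssim\sqrt{\min(|J|,K)/n}.
\end{equation}
It follows that $\|h-h^-\|\lesssim\sqrt{K/n}$ and $|z_1\T h|\lesssim\sqrt K$. By symmetry and a union bound over the observations, $\PP(\cG^c)\le CN^{-5}$. Moreover, Lemma~\ref{lem:kink}, applied conditionally on the design with its first row deleted, gives
\begin{equation}\label{eq:J}
\E\big[|J|\one_{\cG^-}\big]\lesssim K/\sqrt n .
\end{equation}

\paragraph{Step 2: the mean.}
By symmetry, $\E[\rho_k\one_{\cG}]=\E[\{z_{1k}z_1\T h-(Gh)_k\}\one_{\cG}]$. Let $\mathcal B$ be the intersection of $\cG$, $\cG^-$ and the event \eqref{eq:row}, so that $\PP(\mathcal B^c)\le CN^{-5}$. The expression in braces is $\lesssim\sqrt K$ in absolute value on $\cG$. We may thus replace $\one_{\cG}$ by $\one_{\mathcal B}$ at a cost $\lesssim N^{-4}$. On $\mathcal B$, \eqref{eq:loo} shows that this expression equals
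\[
\{z_{1k}z_1\T h^--(Gh^-)_k\}+\frac{\sqrt n\,z_{1k}\varepsilon_1H}{1+H}-\frac{z_{1k}(z_1\T h^-)H}{1+H}+z_{1k}z_1\T e-\{G(h-h^-)\}_k .
\]

On $\cG^-$, the first three terms have $L^2$ norm $\lesssim\sqrt n$. For them, Cauchy--Schwarz lets us replace $\one_{\mathcal B}$ by $\one_{\cG^-}$ at a cost $\lesssim N^{-2}$. The first term then has mean zero because $z_1$ is independent of the other observations. The second has mean zero because $\varepsilon_1$ is centered and independent of everything else. The third has mean $B_k$.

On $\mathcal B$, the absolute value of the fourth term is $\lesssim\sqrt{K|J|/n}$, whose mean is $\lesssim K/n^{3/4}$ by \eqref{eq:J}. That of the fifth is $\lesssim\sqrt{K/n}$. Therefore
\begin{equation}\label{eq:mean}
|\E[\rho_k\one_{\cG}]-B_k|\lesssim K/n^{3/4}.
\end{equation}
On $\cG^-$ we also have $H\le C\|z_{1,A}\|^2/n$, $|A|\le K$ and $\|h^-\|\lesssim\sqrt K$. H\"older's inequality, applied given the other observations, yields $|B_k|\lesssim K^{3/2}/n$.

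\paragraph{Step 3: concentration.}
Take two data sets in $\cG$ that differ only on a set $I$ of observations, with $|I|\le3\sqrt{n\ell}$. Put $v=h-h'$. The residuals $r=\varepsilon-Zh$ and $r'=\varepsilon'-Z'h'$ have entries $\lesssim1$ in absolute value, by (G2) and (G4). Monotonicity gives $v\T(c-c')\ge0$. Together with (G1), this yields
\[
\frac{\|v\|^2}{2\kappa}\le\|Z_{I^c\cdot}v\|^2\le r_I\T Z_{I\cdot}v-(r'_I)\T Z'_{I\cdot}v\lesssim n^{1/4}\sqrt{K/n}\,\|v\| .
\]
Thus $\|v\|\lesssim\sqrt K/n^{1/4}$. Now write
\[
\rho_k-\rho'_k=\{(\Gamma-G)v\}_k+Z_{Ik}\T Z_{I\cdot}(h-v)-(Z'_{Ik})\T Z'_{I\cdot}h' .
\]
By (G2), the first term is $\lesssim\sqrt{K/n}\,\|v\|\lesssim K/n^{3/4}$ in absolute value. The partial columns $Z_{Ik}$ and $Z'_{Ik}$ have norm $\lesssim n^{-1/4}$. The vectors $Z_{I\cdot}h$, $Z_{I\cdot}v$ and $Z'_{I\cdot}h'$ have norm $\lesssim\sqrt K/n^{1/4}$. Hence $|\rho_k-\rho'_k|\le d_0$ for a deterministic $d_0\lesssim K/n^{3/4}$.

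By the bounded differences inequality \citep{mcd}, two events of probabilities $p_1$ and $p_2$ in an $n$-fold product space are within Hamming distance
\[
\sqrt{(n/2)\log(1/p_1)}+\sqrt{(n/2)\log(1/p_2)} .
\]
This is less than $3\sqrt{n\ell}$ if $p_1\ge1/3$ and $p_2\ge N^{-6}$. Let $\mu_k$ be a median of $\rho_k$ given $\cG$. Comparing $\cG\cap\{\rho_k\le\mu_k\}$ with $\cG\cap\{\rho_k>\mu_k+d_0\}$, and likewise for the lower tail, we obtain
\[
\PP(\cG,\ |\rho_k-\mu_k|>d_0)\le2N^{-6}.
\]
Since $|\rho_k|\lesssim K/\sqrt n$ on $\cG$, it follows that $|\mu_k-\E[\rho_k\one_{\cG}]|\lesssim K/n^{3/4}$. Combine this with \eqref{eq:mean} and take a union bound over $k$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Since $K^{3/2}/n\ge n^{-1/4}$, the claim is trivial, for a large enough constant in $\Delta$, unless $K\le n^{2/3}$ and $n\ge C\ell^C$. So we may apply Proposition~\ref{prop:expansion}. As $K/n^{3/4}\le K^{3/2}/n$, it gives an event $\cG_1\subset\cG$, of probability at least $1-CN^{-5}$, on which $\|\rho\|_\infty\lesssim K^{3/2}/n$.

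Let $\Pi_j=I-a_ja_j\T/2$. Then
\[
g_j=\Pi_j(\Gamma-G)a_j+\Pi_jGa_j,\qquad\Pi_jGa_j=\tfrac12(G-P_jGP_j)a_j ,
\]
and the last vector has norm at most $\eta$. On $\cG_1$ we therefore have $\|g_j\|_{(K)}\lesssim\sqrt{K/n}+\eta$ and
\[
|g_j\T h|\le|a_j\T\rho|+\tfrac12|a_j\T(\Gamma-G)a_j|\,|a_j\T h|+\eta\|h\|\lesssim K^{3/2}/n+\eta\sqrt K .
\]

Apply Theorem~\ref{thm:fixed} conditionally on $Z$, with $\cE=\{\varepsilon:(Z,\varepsilon)\in\cG_1\}$, $\nu=2\kappa$, $L\lesssim1$ and $\delta\lesssim K^{3/2}/n+\eta\sqrt K$. Condition \eqref{eq:SE} holds whenever $\cE$ is nonempty, and otherwise the conclusions are trivial. Averaging over $Z$ proves the theorem. It also gives, for $j\in\cH_0$ and $0\le\varphi\le1$,
\begin{equation}\label{eq:swaprandom}
\PP(\cA^c)\le\Delta,\qquad\E[\varphi(\hth)\one_{\cA}]\le(1+\Delta)\E\varphi(P_j\hth)+2N^{-3},
\end{equation}
which we use below. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

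Choose $\alpha_1\in(2/3,\min(\alpha,3/4))$ and $\alpha_2\in(2-2\alpha_1,\alpha_1)$. Put $p=\lceil n^{\alpha_1}\rceil$ and $s=\lceil n^{\alpha_2}\rceil$. Each of
\begin{equation}\label{eq:rates}
\frac p{n^{3/4}},\qquad\frac sp,\qquad\frac{p}{\sqrt{ns}},\qquad\frac n{p\sqrt s}
\end{equation}
tends to zero as a power of $n$. Below, $c_1,c_2,c_3$ are positive constants.

Let $\cH_1$ and $D$ be disjoint subsets of $\{1,\dots,p\}$, of sizes $s$ and $\lceil\log n\rceil$. Let $v=\one_{\cH_1}/\sqrt s$ and $u=\one_D/\sqrt{|D|}$, and put
\[
Q=\tfrac14(I_p+uv\T+vu\T),\qquad\text{so that}\quad\|Q\|_{\rm op}=\tfrac12 .
\]
Draw $x_i$ from the equal mixture of $\mathcal N(0,I+Q)$ and $\mathcal N(0,I-Q)$. Draw $\tilde x_i\sim\mathcal N(0,I)$ independently. Take $\theta=\one_{\cH_1}$ and $\lambda=1$. Within each component, every unit projection of $z_i$ has variance at most $3/2$. The assumptions therefore hold with $\kappa=2$ and $K=2p$. We pad $u$, $v$ and $Q$ with zeros to dimension $2p$. Since $G=I$,
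\begin{equation}\label{eq:t}
t=\theta+Z\T\varepsilon-\rho .
\end{equation}

\paragraph{Step 1: a coarse description of the fit.}
The vector $\xi=\Gamma^{-1/2}Z\T\varepsilon$ is standard Gaussian and independent of $Z$. All statements in this step hold with probability at least $1-CN^{-6}$. The net argument used for (G1) gives $\|\Gamma-I\|_{\rm op}\lesssim\sqrt{p/n}$. Consequently,
\begin{equation}\label{eq:coarse}
\|Z\T\varepsilon-\xi\|_\infty\lesssim\sqrt{p/n},\qquad\|\rho\|\lesssim p/\sqrt n,\qquad\|t-\theta-\xi\|\lesssim p/\sqrt n .
\end{equation}
Soft thresholding is $1$-Lipschitz, so $\hth$ is within distance $\lesssim p/\sqrt n$ of the soft threshold of $\theta+\xi$. The soft threshold of an $\mathcal N(1,1)$ variable at level $1$ has mean strictly less than $1$. Gaussian concentration and \eqref{eq:rates} thus give
\begin{equation}\label{eq:fit}
\|h\|_\infty+|u\T h|\lesssim p/\sqrt n,\qquad v\T h\le-c_1\sqrt s,\qquad\#\{k\le p:\hth_k\ne0\}\ge c_1p .
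\end{equation}
For the last bound, a constant fraction of the indices $k\le p$ have $\theta_k+\xi_k>2$. By \eqref{eq:coarse}, the number of these with $\hth_k=0$ is $\lesssim p^2/n$.

The same argument applies with the first row deleted. Let $\mathcal F\subset\cG^-$ be the event on which these bounds hold for the deleted data. Replacing $\cG^-$ by $\mathcal F$ changes each $B_k$ by $o(1)$, uniformly in $k$.

\paragraph{Step 2: the bias.}
On $\mathcal F$,
\[
\Big|\frac H{1+H}-\frac{\|z_{1,A}\|^2}n\Big|\lesssim\sqrt{\frac pn}\,\frac{\|z_{1,A}\|^2}n+\frac{\|z_{1,A}\|^4}{n^2}.
\]
The contribution of this error to $B_k$ is $\lesssim p^2/n^{3/2}$, and hence is $o(1)$. Let $A_0=A\cap\{1,\dots,p\}$, so that $\operatorname{tr}Q_{AA}=|A_0|/4$. Apply the formula for Gaussian fourth moments in each component and average the two. Given the other observations, this yields
\[
\E_{z_1}\big[z_{1k}(z_1\T h^-)\|z_{1,A}\|^2\big]=h^-_k|A|+\tfrac14(Qh^-)_k|A_0|+O(\|h^-\|).
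\]
For $k\le p$, we have $4(Qh^-)_k=h^-_k+v_k\,u\T h^-+u_k\,v\T h^-$. By \eqref{eq:fit}, every term except the one containing $v\T h^-$ contributes $o(1)$ to $B_k$. Uniformly in $k$,
\[
B_k=-\frac{u_k}{16n}\,\E\big[|A_0|\,v\T h^-\,\one_{\mathcal F}\big]+o(1).
\]
Thus $B_k=o(1)$ for $k\notin D$. For $k\in D$, \eqref{eq:fit} and \eqref{eq:rates} give $B_k\ge n^{c_2}$.

\paragraph{Step 3: the selected set.}
By Proposition~\ref{prop:expansion}, \eqref{eq:t} and \eqref{eq:coarse}, with probability tending to one,
\[
\max_{k\notin D}|t_k-\theta_k-\xi_k|\le\tfrac12,\qquad\min_{k\in D}|t_k|\ge\tfrac12n^{c_2},\qquad\|\xi\|_\infty\le2\sqrt{\log p}.
\]
The statistics $W_k$ with $k\in D$ are then positive and exceed all others in absolute value. Since $q|D|\ge1$ for large $n$, the set $\widehat S$ is nonempty.

It remains to show that signals form a vanishing fraction of the statistics above any positive threshold. For integers $0\le i\le2\sqrt{\log p}+1$, define
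\[
S_i=\#\{k\in\cH_1:|\xi_k|>i-1\},\qquad
F_i=\#\{k\le p:\ k\notin\cH_1\cup D,\ \xi_k\ge i+3,\ |\xi_{k+p}|\le\tfrac12\}.
\]
If $T\in(i,i+1]$, then $\widehat S$ contains at most $S_i$ signals and at least $F_i$ nulls. For larger $T$, it contains no signals. Both counts are binomial, and Gaussian tail bounds give
\[
\E S_i/\E F_i\le(s/p)\,e^{O(\sqrt{\log p})}\le n^{-3c_3}.
\]

If $\E F_i\le n^{c_3}$, then $\PP(S_i>0)\le n^{-2c_3}$. Otherwise, the inequalities of Chebyshev and Markov give $F_i\ge\E F_i/2$ and $S_i\le n^{-c_3}\E F_i/2$, except with probability $O(n^{-c_3})$. By a union bound, $S_i\le n^{-c_3}F_i$ for all $i$ with probability tending to one. On the intersection of these events, $\mathrm{FDP}\ge1-n^{-c_3}$. \qed

\subsection{Proof of Corollary~\ref{cor:generator}}

Swap invariance makes $a_j$ an eigenvector of $G_0$. Hence $g_j=\Pi_j(\Gamma-G_0)a_j$ and $\|g_j\|_\infty\le4\zeta$. Take $L=C\ell$, and let $\cE$ be the event that $\widehat K\le K$ and $\|Z\T\varepsilon\|_\infty\le L$. Then $\PP(\cE^c\mid Z)\le\PP(\widehat K>K\mid Z)+N^{-3}$. On $\cE$, Lemma~\ref{lem:basic} gives $\|h\|_1\le CLK$. Apply Theorem~\ref{thm:fixed} with $\delta=CLK\zeta+1/N$. \qed

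\subsection{Proof of Corollary~\ref{cor:tuning}}

By a union bound, it suffices to treat one value of $\lambda$. We may assume that $\Delta\le1$ and $\gamma r_0\ge8$. Rank the variables by decreasing $|W_j|$, breaking ties by index. For real $r\ge1$, let $V_r^+$ and $V_r^-$ count the nulls of rank at most $r$ with positive and negative statistics. Put $U_r=(V_r^+-V_r^-)_+$.

Apply \eqref{eq:swaprandom} to $\varphi=r^{-1}U_r\one\{W_j>0,\ j\text{ has rank at most }r\}$, and sum over $j\in\cH_0$. A swap preserves the ranks and changes $U_r$ by at most $2$. Therefore
\[
\E[U_rV_r^+]\le r^2\Delta+(1+\Delta)\E[(U_r+2)V_r^-]+2rpN^{-3}.
\]
Since $U_r^2=U_r(V_r^+-V_r^-)$, we obtain $\E U_r^2\le C(r+r^2\Delta)$.

Suppose that $\mathrm{FDP}>q+\gamma$ and $|\widehat S|\ge r_0$. Then $r=N^+(T)+N^-(T)$ lies in $[r_0,2|\widehat S|]$, and $U_r\ge\gamma|\widehat S|\ge\gamma r/2$. Let $r_i=r_0(1+\gamma/8)^i$ be the largest point of this geometric grid that does not exceed $r$. Then
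\[
U_{r_i}\ge\gamma r_i/2-\gamma r_i/8-1\ge\gamma r_i/4 .
\]
By Markov's inequality, this event has probability at most $C\gamma^{-2}(r_i^{-1}+\Delta)$ for each $i$. At most $C\ell/\gamma$ grid points are at most $p$, and $\sum_ir_i^{-1}\le C/(\gamma r_0)$. Summing over $i$ completes the proof. \qed

\end{document}
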